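\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\singsupp}{sing\,supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathscr K}
\newcommand{\J}{\mathscr J}
\newcommand{\Lap}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[H\"ormander's class on compact Lie groups]
{A short proof of the global characterisation of H\"ormander's class
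on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ruzhansky, Turunen and Wirth
which describes the class $\Psi^m(G)$ on a compact Lie group by
difference estimates for matrix-valued symbols. Both the local and the
global symbol estimates turn out to express one coordinate-free bound on
the kernel. The proof needs only Plancherel's formula and basic properties
of Sobolev spaces; it uses no symbolic calculus, no commutator
characterisation and no dyadic decomposition. It also shows that it is
enough to check the difference estimates in the normalised
Hilbert--Schmidt norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a compact Lie group of dimension $n\ge1$ and let $m\in\R$.
An operator $A$ on $G$ belongs to H\"ormander's class $\Psi^m(G)$ if, for
every chart $\kappa:U\to\Rn$ and all $\varphi,\psi\in C_c^\infty(U)$, the
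operator $\varphi A\psi$ has in this chart a Kohn--Nirenberg symbol $a$ with
\begin{equation}\label{eq:local}
 |\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|
 \le C_{\alpha\beta}(1+|\xi|)^{m-|\alpha|}
 \qquad\text{for all }\alpha,\beta.
\end{equation}
As usual $U$ may be disconnected, so that smoothness of the kernel away
from the diagonal is part of this condition. The same operator also has a
global matrix-valued symbol, built from the representations of $G$; see
Taylor \cite{Tay84} and Ruzhansky and Turunen \cite{RT-book,RT-groups}.
Ruzhansky, Turunen and Wirth \cite[Theorem~2.2]{RTW} showed that
$\Psi^m(G)$ is characterised by an analogue of \eqref{eq:local} for the
global symbol, in which differences take the place of $\xi$-derivatives.
For the special case of tori see McLean \cite{McL} and \cite{RT-torus}.

We know of two proofs for general $G$, and both pass through the
commutator characterisation of pseudo-differential operators due to Beals
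\cite{Beals}. In \cite{RTW}, the necessity of the global estimates is
quoted from \cite[Thm.~10.9.6]{RT-book}. Their sufficiency is derived from
a commutator criterion, the composition formula and an asymptotic Leibniz
rule \cite[Thms.~10.7.7, 10.7.9, 10.7.12]{RT-book}. Fischer \cite{Fis} gave
a detailed proof for connected groups. It starts from heat kernel and
spectral multiplier bounds, obtains kernel estimates by a Littlewood--Paley
decomposition, develops the calculus and its Sobolev continuity, and then
applies Beals' theorem. Fischer's result also covers classes of type
$(\rho,\delta)$. Here, as in \cite[Theorem~2.2]{RTW}, the type is $(1,0)$.

The purpose of this note is to prove the theorem without any of these
tools. We introduce a class $\K^m$ of kernels, defined in the same way on
$G$ and on $\Rn$ and unaffected by changes of coordinates. Two estimates,
each proved for both groups at once, identify it with the respective symbol
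class. From symbols to kernels we use Agmon's inequality. From kernels to
symbols we write a matrix coefficient of frequency $t$ as a weight times a
bump function of width $1/t$. Operators are never composed, and no result
on pseudo-differential operators is used, even on $\Rn$.

The ingredients have well-known precedents. The class $\K^m$ is a variant
of the description of conormal distributions by iterated regularity in the
Besov spaces $B^s_{2,\infty}$, due to Melrose and H\"ormander, and the
Euclidean case of Sections \ref{sec:DE} and \ref{sec:EB} is in substance
contained in \cite[Section~18.2]{Ho3}. Inserting a weight at scale $1/t$ is
the device of Bernstein, Carlson and Beurling that underlies H\"ormander's
multiplier theorem \cite{Ho60}; for weighted $L^2$ estimates of this kind on
compact groups see Ruzhansky and Wirth \cite{RW}. Convolution kernels serve
as the link between a group and $\Rn$ already in \cite{Tay84}. They do so
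again in the recent work of Hans \cite{Hans} on equivariant operators on
noncompact symmetric spaces, which uses pointwise kernel bounds and, as we
do, shifts the order by powers of the Laplacian. Our contribution is a form
of the conormal condition for which the Euclidean argument is very short and
works without change for matrix-valued symbols.

\subsection{}\label{sec:notation}
Throughout, $M$ stands for either of the groups $G$ and $\Rn$, and $e$ for
its unit element. We do not assume that $G$ is connected. We give $G$ a
bi-invariant metric and its Haar probability measure. Let $Y_1,\dots,Y_n$ be
orthonormal left-invariant vector fields on $M$ and let $\Lap=\sum_jY_j^2$.
An irreducible unitary representation $\xi$ of $M$, of dimension $d_\xi$,
satisfies $\Lap\xi=-\lambda_\xi^2\xi$. We put
$$
 \jp\xi=(1+\lambda_\xi^2)^{1/2},\qquad
 \widehat f(\xi)=\int_Mf(y)\,\xi(y)^*\,\dd y,\qquad
 (v,f)=\int_Mv\,\overline f\,\dd y .
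$$
The inversion and Plancherel formulae read
\begin{equation}\label{eq:PW}
 f(y)=\sum_\xi d_\xi\trace\big(\xi(y)\widehat f(\xi)\big),\qquad
 (v,f)=\sum_\xi d_\xi\trace\big(\widehat v(\xi)\widehat f(\xi)^*\big),
\end{equation}
where $\xi$ runs over the unitary dual. For $M=\Rn$ the representations are
the characters $y\mapsto\mathrm e^{\ii y\cdot\xi}$, we have $d_\xi=1$ and
$\lambda_\xi=|\xi|$, and $\sum_\xi$ means $(2\pi)^{-n}\int\dd\xi$.

The norm of the Sobolev space $H^s(M)$, $s\in\R$, is given by
$$
 \|f\|_s^2=\sum_\xi d_\xi\jp\xi^{2s}\|\widehat f(\xi)\|_{HS}^2,
$$
and $H^\infty=\bigcap_sH^s$. Besides Sobolev's embedding theorem we need the
following standard facts; see e.g.\ \cite[Chapter~4]{Tay-PDE}. For
$s\in\N_0$ the norm $\|f\|_s$ is equivalent to
$\sum_{|\alpha|\le s}\|Y^\alpha f\|_{L^2}$. For all real $s$, the field $Y_j$
maps $H^{s+1}$ to $H^s$ boundedly, and
\begin{equation}\label{eq:sob}
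 \|\chi\cdot(f\circ F)\|_s\le C\|f\|_s
\end{equation}
whenever $F$ is a diffeomorphism between open subsets of $G$ or $\Rn$ and
$\chi$ is smooth with compact support in the domain of $F$. The constant is
locally uniform when $F$ and $\chi$ depend smoothly on a parameter.
We also use Agmon's inequality \cite{Agmon} in the form
\begin{equation}\label{eq:agmon}
 |h(e)|\le C\|h\|_0^{1/2}\|h\|_n^{1/2},\qquad h\in H^\infty(M).
\end{equation}
Indeed, on $\Rn$ the Sobolev embedding applied to $h(\cdot/t)$ gives
$|h(0)|\le C(t^{n/2}\|h\|_0+t^{-n/2}\|h\|_n)$, and we choose
$t^n=\|h\|_n/\|h\|_0$. On $G$ we first cut $h$ off to a chart around $e$.

By the Schwartz kernel theorem, a continuous linear operator
$A:C^\infty(G)\to\mathcal D'(G)$ has a right-convolution kernel
$R_A\in\mathcal D'(G\times G)$, and its global symbol is the Fourier
transform of $R_A$ in the second variable:
$$
 Af(x)=\int_GR_A(x,w^{-1}x)f(w)\,\dd w,\qquad
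 \sigma_A(x,\xi)=\widehat{R_A}(x,\xi)=\xi(x)^*(A\xi)(x).
$$
For a distribution $u(x,y)$ on $G\times M$, the Fourier transform, the fields
$Y_j$ and the operator $\Lap$ always act in $y$.

Section~\ref{sec2} contains the definitions and the statement of the theorem,
followed by a corollary and an example. The proof occupies
Section~\ref{sec3}.

\section{Characterisations of H\"ormander's class}\label{sec2}

We recall the terminology of \cite{RTW}. If $q\in C^\infty(M)$ and all its
derivatives of order less than $\ell$ vanish at $e$, the map
$Q_\xi:\widehat v\mapsto\widehat{qv}$, defined for compactly supported
distributions $v$, is a \emph{difference operator of order $\ell$}.

\begin{defn}
Let $\triangle_1,\dots,\triangle_r$ be difference operators of order one,
given by functions $q_1,\dots,q_r$. They form an \emph{admissible} collection
if the differentials $\dd q_j(e)$ are non-zero and have rank $n$ over $\C$.
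The collection is \emph{strongly admissible} if, in addition, $e$ is the only
common zero of the $q_j$.
\end{defn}

We write $\triangle_\xi^\alpha$ for the difference operator given by
$q^\alpha=q_1^{\alpha_1}\cdots q_r^{\alpha_r}$, and $\partial_x^\beta$ for the
ordered monomials in a basis of left-invariant vector fields on $G$. These
monomials span the left-invariant differential operators.

By a \emph{kernel on $M$} we mean a compactly supported distribution $u(x,y)$
on $G\times M$ which is smooth in $x$, in the sense that
$x\mapsto(u(x,\cdot),f)$ is smooth for every $f\in C^\infty(M)$. Kernels remain
kernels under differentiation, multiplication by smooth functions of $(x,y)$,
and changes of the variable $y$ depending smoothly on $x$. For $s\in\R$ let
$[u]_s\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:norm}
 |(u(x,\cdot),f)|\le[u]_s\,\|f\|_s^{1/2}\|f\|_{s+n}^{1/2}
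 \qquad\text{for all }x\in G,\ f\in H^\infty(M).
\end{equation}
Let $\J^\ell$ be the set of $g\in C^\infty(G\times M)$ whose $y$-derivatives of
order less than $\ell$ vanish on $G\times\{e\}$. In particular
$\J^0=C^\infty(G\times M)$.

\begin{defn}\label{def:K}
A kernel $u$ on $M$ belongs to $\K^m(M)$ if
$$
 [g\,P_xu]_{m-\ell}<\infty
$$
for all $\ell\in\N_0$, all $g\in\J^\ell$ and all left-invariant differential
operators $P_x$ on $G$.
\end{defn}

The equivalence of (A)--(D) below is \cite[Theorem~2.2]{RTW}. Condition (E) is
the link through which we prove it.

\begin{thm}\label{thm:main}
For $m\in\R$ and a continuous linear operator
$A:C^\infty(G)\to\mathcal D'(G)$, the following conditions are equivalent.
\begin{enumerate}
\item[(A)] $A\in\Psi^m(G)$.
\item[(B)] If $P_x$ is a left-invariant differential operator and $Q_\xi$ is a
difference operator of order $\ell\ge0$, then, uniformly in $x$ and $\xi$,
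$$
 \|Q_\xi P_x\sigma_A(x,\xi)\|_{op}\le C_{Q,P}\jp\xi^{m-\ell}.
$$
\item[(C)] We have $\singsupp R_A(x,\cdot)\subseteq\{e\}$ for all $x$, and every
admissible collection satisfies
\begin{equation}\label{eq:global}
 \|\triangle_\xi^\alpha\partial_x^\beta\sigma_A(x,\xi)\|_{op}
 \le C_{\alpha\beta}\jp\xi^{m-|\alpha|}\qquad\text{for all }\alpha,\beta.
\end{equation}
\item[(D)] Some strongly admissible collection satisfies \eqref{eq:global}.
\item[(E)] $R_A\in\K^m(G)$.
\end{enumerate}
\end{thm}

The proof uses less than (D). Recall that
$\|\cdot\|_{HS}\le d_\xi^{1/2}\|\cdot\|_{op}$ on $\C^{d_\xi\times d_\xi}$.

\begin{cor}\label{cor:HS}
Suppose that one admissible collection satisfies
$$
 d_\xi^{-1/2}\|\triangle_\xi^\alpha\partial_x^\beta\sigma_A(x,\xi)\|_{HS}
 \le C_{\alpha\beta}\jp\xi^{m-|\alpha|}\qquad\text{for all }\alpha,\beta.
$$
If the collection is strongly admissible, or if $R_A$ is smooth on
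$G\times(G\setminus\{e\})$, then $A\in\Psi^m(G)$.
\end{cor}

Thus a single admissible collection suffices in (C), provided that the kernel
is smooth jointly in $(x,y)$ for $y\ne e$. The following example, which is not
needed later, shows that smoothness for each fixed $x$ would then be too weak.

\begin{ex}
On $G=\R/\Z$ the function $q(y)=\sin2\pi y$ gives an admissible difference
operator $\triangle$. Choose non-zero $a_j\in C^\infty(G)$ with disjoint
supports and $\|a_j\|_{C^j}\le2^{-j}$, integers $N_j\ge j/\|a_j\|_{L^\infty}$,
and $\theta\in C_c^\infty(\R)$ equal to $1$ on $[0,2]$. Define $A$ by
$$
 \sigma_A(x,\xi)=(-1)^\xi\sum_{j\ge1}a_j(x)\,\theta(\xi/N_j),\qquad\xi\in\Z .
$$
The sequence $\triangle^\alpha\big((-1)^\xi\theta(\xi/N)\big)$ is
$O(N^{-\alpha})$ and vanishes for $|\xi|\ge C_\alpha N$, so \eqref{eq:global}
holds for $\triangle$ with $m=0$. Each $R_A(x,\cdot)$ is a trigonometric
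polynomial. However,
$\sup_x|\sigma_A(x,N_j+1)-\sigma_A(x,N_j)|\ge2j/N_j$, so (B) fails.
\end{ex}

\section{Proof of Theorem~\ref{thm:main}}\label{sec3}

Conditions (B), (D) and (E) make sense for any compactly supported
distribution $u$ on $G\times M$, with $u$, $\widehat u$ and $\K^m(M)$ in place
of $R_A$, $\sigma_A$ and $\K^m(G)$. We prove the first two implications in this
generality; the case $M=\Rn$ will then take care of (A). The facts on Sobolev
spaces in Section~\ref{sec:notation}, applied to $f$ in \eqref{eq:norm}, show
that for a kernel $u$ and $g\in C^\infty(G\times M)$,
\begin{equation}\label{eq:basic}
 [u]_s<\infty\quad\Longrightarrow\quad
 [gu]_s,\ [u]_{s+1},\ [Y_ju]_{s+1}<\infty .
\end{equation}
We fix a smooth function $p\ge0$ on $M$ which vanishes only at $e$. On $\Rn$ we
take $p(y)=|y|^2$, and on $G$ we require $p(y)=|y|^2$ near $e$ in coordinates
$y_1,\dots,y_n$ centred at $e$.

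\subsection{\texorpdfstring{$(D)\implies(E)$}{(D) implies (E)}}\label{sec:DE}
We first convert one symbol bound into one kernel bound.

\begin{lem}\label{lem:agmon}
If $v$ is a compactly supported distribution on $M$ with
$\|\widehat v(\xi)\|_{HS}\le d_\xi^{1/2}\jp\xi^s$ for all $\xi$, then
$|(v,f)|\le C\|f\|_s^{1/2}\|f\|_{s+n}^{1/2}$ for all $f\in H^\infty(M)$, where
$C$ depends only on $M$.
\end{lem}

\begin{proof}
Define $h$ by
$\widehat h(\xi)=d_\xi^{-1/2}\jp\xi^s\|\widehat f(\xi)\|_{HS}\,I$. Then
$\|h\|_\tau=\|f\|_{s+\tau}$ for all $\tau$, and \eqref{eq:PW} gives
\begin{equation}\label{eq:majorant}
 |(v,f)|\le\sum_\xi d_\xi^{3/2}\jp\xi^s\|\widehat f(\xi)\|_{HS}=h(e).
\end{equation}
Now apply \eqref{eq:agmon}.
\end{proof}

Let $u$ satisfy (D). By the estimates with $\alpha=0$, the function
$\widehat u(\cdot,\xi)$ is smooth, and every $x$-derivative of the Plancherel
sum for $(u(x,\cdot),f)$ is dominated by a multiple of the convergent sum in
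\eqref{eq:majorant}, with $s=m$. So $u$ is a kernel, and Lemma~\ref{lem:agmon}
yields
\begin{equation}\label{eq:generators}
 [q^\alpha P_xu]_{m-|\alpha|}<\infty\qquad\text{for all }\alpha\text{ and }P_x.
\end{equation}
By \eqref{eq:basic}, condition (E) now follows from a version of Hadamard's
lemma.

\begin{lem}\label{lem:hadamard}
For a strongly admissible collection, each $g\in\J^\ell$ can be written as
$g(x,y)=\sum_{|\alpha|=\ell}g_\alpha(x,y)\,q^\alpha(y)$ with smooth $g_\alpha$.
\end{lem}

\begin{proof}
Near $e$, Taylor's formula gives $g=\sum_{|\gamma|=\ell}h_\gamma(x,y)y^\gamma$
with smooth $h_\gamma$, and $(q_1,\dots,q_r)^T=B(y)y$ with a smooth matrix $B$
of rank $n$. Substitute $y=(B^*B)^{-1}B^*(q_1,\dots,q_r)^T$ into the monomials
$y^\gamma$. Away from $e$, multiply $g$ by
$1=\big(\sum_j\overline{q_j}\,q_j\big)^\ell\big/\big(\sum_j|q_j|^2\big)^\ell$
and expand the numerator. A partition of unity in $y$ joins the two
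expressions.
\end{proof}

\subsection{\texorpdfstring{$(E)\implies(B)$}{(E) implies (B)}}\label{sec:EB}
The classes $\K^m$ have the expected mapping properties.

\begin{lem}\label{lem:module}
If $u\in\K^m(M)$ and $g\in\J^\ell$, then $P_xu\in\K^m(M)$,
$gu\in\K^{m-\ell}(M)$ and $Y_ju\in\K^{m+1}(M)$.
\end{lem}

\begin{proof}
The first claim is clear. The second follows from the product rule, because
$x$-derivatives preserve $\J^\ell$ and $\J^k\J^\ell\subseteq\J^{k+\ell}$. For the
third, apply \eqref{eq:basic} to
$$
 g\,P_xY_ju=Y_j(g\,P_xu)-(Y_jg)\,P_xu,
$$
noting that $Y_jg\in\J^{\max(\ell-1,0)}$.
\end{proof}

If $u\in\K^m(M)$ and $Q_\xi$ is of order $\ell$ and given by $q$, then
$Q_\xi P_x\widehat u$ is the Fourier transform of $qP_xu\in\K^{m-\ell}(M)$. Hence
(B) is a consequence of the next lemma, which is the main step.

\begin{lem}\label{lem:weight}
If $m\in\R$ and $u\in\K^m(M)$, then $\|\widehat u(x,\xi)\|_{op}\le C\jp\xi^m$.
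\end{lem}

\begin{proof}
Replacing $u$ by $(1-\Lap)^Nu\in\K^{m+2N}(M)$ multiplies $\widehat u$ by
$\jp\xi^{2N}$, so we may assume that $m\ge2n$. Fix $\xi$ and unit vectors
$a,b\in\C^{d_\xi}$, and put
$$
 t=\jp\xi,\qquad c(y)=a^*\xi(y)b,\qquad \omega=1+t^2p,\qquad f=\omega^{-n}c .
$$
All constants below are independent of $x$, $\xi$, $a$ and $b$.

Applying $Y_j$ to $c$ replaces $b$ by $\dd\xi(Y_j)b$. The matrices
$\dd\xi(Y_j)$ are skew-Hermitian and their squares add up to
$-\lambda_\xi^2I$, so each has norm at most $t$. Thus
$|Y^\alpha c|\le t^{|\alpha|}$. Next,
$|Y^\alpha\omega|\le C_\alpha t^{|\alpha|}\omega$. For $|\alpha|=1$ this follows
from $|Y_jp|\le Cp^{1/2}$ and $tp^{1/2}\le\omega$, and for $|\alpha|\ge2$ from
the boundedness of $Y^\alpha p$. By the product and chain rules,
$$
 |Y^\alpha f|\le C_\alpha t^{|\alpha|}\omega^{-n}.
$$
Moreover, $\int_M\omega^{-2n}\,\dd y\le Ct^{-n}$: where $p=|y|^2$ this follows
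by scaling, and on the rest of $G$ the integrand is $O(t^{-4n})$. Therefore
$\|f\|_s\le C_st^{s-n/2}$ for $s\in\N_0$, and by H\"older's inequality on the
Fourier side for all $s\ge0$. In particular,
$$
 \|f\|_s^{1/2}\|f\|_{s+n}^{1/2}\le C_st^s,\qquad s\ge0 .
$$
Now $b^*\widehat u(x,\xi)a=(u(x,\cdot),c)$ and $c=(1+t^2p)^nf$. Since
$m-2j\ge0$ for $j\le n$, we obtain
\begin{align*}
 |b^*\widehat u(x,\xi)a|
 &\le\sum_{j=0}^n\binom nj t^{2j}\,\big|(p^ju(x,\cdot),f)\big|\\
 &\le C\sum_{j=0}^nt^{2j}\,[p^ju]_{m-2j}\,t^{m-2j}=C't^m ,
\end{align*}
and $C'$ is finite because $p^j\in\J^{2j}$.
\end{proof}

\subsection{\texorpdfstring{$(B)\implies(C)\implies(D)$}{(B) implies (C) implies (D)}}
The estimates \eqref{eq:global} are special cases of (B), on $\Rn$ as well as
on $G$. By (B) and Lemma~\ref{lem:agmon} we have
$p^jR_A(x,\cdot)\in H^{2j-m-n}(G)$ for every $j$, so $R_A(x,\cdot)$ is smooth
where $p\ne0$. This proves (C). For (D) we need only one strongly admissible
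collection, and $q_j=\chi y_j+\ii p$, $1\le j\le n$, provides it, where $\chi$
is a real cut-off function equal to $1$ near $e$.

\subsection{\texorpdfstring{$(A)\Longleftrightarrow(E)$}{(A) is equivalent to (E)}}
The class $\K^m$ does not depend on the coordinates used for $y$, even when
these vary with $x$.

\begin{lem}\label{lem:change}
Let $M,M'\in\{G,\Rn\}$ and let $\Phi(x,z)=(x,\Phi_x(z))$ be a diffeomorphism of
an open subset of $G\times M'$ onto an open set $\Omega\subseteq G\times M$,
with $\Phi_x(z)=e$ if and only if $z=e$. If $u\in\K^m(M)$ and
$\supp u\subseteq\Omega$, then $u\circ\Phi$, extended by zero, belongs to
$\K^m(M')$.
\end{lem}

\begin{proof}
Take a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\supp u$, and let
$\mu(x,\cdot)$ be the Jacobian density of $\Phi_x^{-1}$. For a kernel $v$
supported in $\supp u$ we have
$$
 \big((v\circ\Phi)(x,\cdot),f\big)
 =\big(v(x,\cdot),\,(\chi\mu)(x,\cdot)\,(f\circ\Phi_x^{-1})\big),
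$$
so $[v\circ\Phi]_s\le C_s[v]_s$ by \eqref{eq:sob}. If $g\in\J^\ell$ on
$G\times M'$, then $\tilde g=\chi\cdot(g\circ\Phi^{-1})$ is in $\J^\ell$ on
$G\times M$, and hence
$$
 [g\cdot(u\circ\Phi)]_{m-\ell}=[(\tilde gu)\circ\Phi]_{m-\ell}<\infty .
$$
This is the bound of Definition~\ref{def:K} for $P_x=1$. For a left-invariant
vector field $X$ on $G$, the chain rule gives
$$
 X_x(u\circ\Phi)=u'\circ\Phi,\qquad u'=X_xu+\sum_{j=1}^n\chi g_j\,Y_ju,
$$
where $\sum_jg_j(\Phi(x,z))Y_j$ is the derivative of $x\mapsto\Phi_x(z)$ along
$X$. This derivative vanishes for $z=e$, so $\chi g_j\in\J^1$. By
Lemma~\ref{lem:module}, $u'$ satisfies the same hypotheses as $u$. Induction on
the order of $P_x$ finishes the proof.
\end{proof}

Let $\kappa:U\to\Rn$ be a chart and $\varphi,\psi\in C_c^\infty(U)$, and write
the Haar measure on $U$ as $\nu(w)\,\dd\kappa(w)$ with $\nu$ smooth and positive.
The substitution $\kappa(w)=\kappa(x)-z$ gives
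$$
 (\varphi A\psi)(f\circ\kappa)(x)=\int_\Rn k(x,z)\,f(\kappa(x)-z)\,\dd z,
 \qquad k=(gR_A)\circ\Phi,
$$
where
\begin{equation}\label{eq:g}
 g(x,y)=\varphi(x)\,(\psi\nu)(xy^{-1}),\qquad
 \Phi_x(z)=\big(\kappa^{-1}(\kappa(x)-z)\big)^{-1}x .
\end{equation}
Here $\Phi$ is a map as in Lemma~\ref{lem:change}, with
$\Omega=\{(x,y):x\in U,\ xy^{-1}\in U\}$, and $g\in C_c^\infty(\Omega)$. The
Kohn--Nirenberg symbol of $\varphi A\psi$ at $(\kappa(x),\xi)$ is therefore
$\widehat k(x,\xi)$. Differentiation in $\xi_j$ corresponds to multiplication of
$k$ by $-\ii z_j$. On $\supp\varphi$, coordinate derivatives and left-invariant
derivatives are combinations of one another with bounded coefficients. So
\eqref{eq:local} is exactly condition (D) for $k$ on $M=\Rn$, with $q_j(z)=z_j$.
By Sections \ref{sec:DE} and \ref{sec:EB}, and by Lemma~\ref{lem:change} applied
to $\Phi$ and $\Phi^{-1}$,
$$
 \varphi A\psi\text{ satisfies \eqref{eq:local}}
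 \iff k\in\K^m(\Rn)\iff gR_A\in\K^m(G).
$$
Since $\K^m(G)$ is a $C^\infty(G\times G)$-module by Lemma~\ref{lem:module},
(E) implies (A). Conversely, any two points of $G$ lie in a common chart, so by
compactness finitely many functions $g_i\ge0$ of the form \eqref{eq:g} have a sum
which is positive on $G\times G$. If (A) holds, then
$$
 R_A=\Big(\sum_ig_i\Big)^{-1}\sum_ig_iR_A\in\K^m(G).
$$
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:HS}]
The derivation of \eqref{eq:generators} used only the Hilbert--Schmidt bounds,
which settles the strongly admissible case. In the other case let $g\in\J^\ell$
and let $\chi(y)$ be a cut-off function with small support, equal to $1$ near
$e$. The first half of the proof of Lemma~\ref{lem:hadamard} applies to
$\chi g$, so $[\chi g\,P_xR_A]_{m-\ell}<\infty$. The remainder
$v=(1-\chi)g\,P_xR_A$ is smooth on $G\times G$, so
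$[v]_s\le\sup_x\|v(x,\cdot)\|_{-s}<\infty$ for every $s$. Thus (E) holds.
\end{proof}

\end{document}
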